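\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\W}{\mathcal{W}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tauc}{\tau_{\mathrm{c}}}
\newcommand{\Ttot}{T_{\mathrm{tot}}}
\newcommand{\ecoh}{\epsilon_{\mathrm{coh}}}

\begin{document}

\title{Keeping the full sensitivity to ultralight bosonic dark matter\\ in the presence of instrumental lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Searches for ultralight bosonic dark matter (ULBDM) look for a narrow stochastic signal at an unknown frequency.
The coherent SNR extracts this signal from segments of any duration, but instrumental lines and transients leave its false alarm probability uncontrolled.
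Cross-correlation between detectors is more robust, at the price of discarding the auto-correlations.
In this work, we present a statistic, the ranked cross-correlation, which uses the auto-correlations only to reduce the trials factor.
Its global false alarm probability is bounded for any number of artifacts of any strength, provided that the detectors are independent and the noise in all but one is symmetric under sign reversals of long time blocks.
For observations much longer than the coherence time, we find the best sensitivity that any search can reach when lines occupy a given fraction of the band, at leading order in the logarithm of the number $M$ of trial masses.
We prove that the new statistic attains this limit without knowing the fraction.
For two identical aligned detectors, it matches the Gaussian-noise sensitivity of the coherent SNR up to an occupancy of $M^{-1/4}$, which is equivalent to doubling the observation time of a cross-correlation search.
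We also give a version for observations of any duration, which tolerates an arbitrary artifact in one detector at each frequency and can be more sensitive than the coherent SNR even in Gaussian noise.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Ultralight bosonic dark matter (ULBDM) forms a classical field that oscillates near the Compton frequency $f_{\mathrm{b}}$ of the boson.
Its amplitude and phase drift over a coherence time $\tauc \sim 10^6/f_{\mathrm{b}}$.
If the field couples to ordinary matter, it leaves a narrow stochastic feature in the output of a gravitational-wave detector.
Such features have been searched for in data from LIGO and KAGRA \cite{Pierce,Guo,KAGRA,O4a}.

The detection statistic has a large effect on the reach of these searches.
A sum of the power in separate segments \cite{Nakatsuka} loses sensitivity when the segments are shorter than $\tauc$.
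Morisaki, Kume, Fujimori, and Michimura removed this limitation by weighting all data correlations with the expected signal correlations \cite{Morisaki}.
For a total observation time $\Ttot \gg \tauc$, their coherent signal-to-noise ratio (SNR) reaches couplings proportional to $(\Ttot\tauc)^{-1/4}$, whatever the segment lengths.
Their analysis assumes Gaussian noise of known covariance, and they left open how to keep this sensitivity when the assumption fails.

Real data contain transients and many narrow instrumental lines \cite{Covas}.
A line in a single detector can make the coherent SNR arbitrarily large, and each existing remedy has a cost.
Counting threshold crossings \cite{Miller} suppresses transients but does not use the phase relations between segments.
Cross-correlation \cite{Pierce,Guo}, recently optimized in Refs.~\cite{Delgado,Xiao}, discards the auto-correlations, which carry half of the squared SNR for two identical aligned detectors.
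Reference~\cite{Xiao} also sums the powers of the two LIGO detectors in a separate search, and removes artifacts with line lists and single-detector cuts.
The closest approach to ours is the line-robust Bayes factor for continuous gravitational waves \cite{Keitel}, which adds a signal-like line in one detector to the noise hypothesis.
It relies on tuned or estimated line priors, and it does not bound the false alarm probability.

In this paper, we show that robustness need not cost any sensitivity at leading order, and we determine when it must.
The proposed statistic tests the cross-correlations and charges each trial mass a trials factor set by the rank of its auto-correlations.
Its false alarm probability is bounded without a model of the noise distribution.
Its sensitivity is given by Eq.~\eqref{eq:law} below, and we prove that no search can do better.

The tools that we use have earlier origins.
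Sign reversal is a classical way to calibrate a test \cite{Efron}, and related phase randomizations are used in pulsar timing \cite{Taylor,Ditta}.
Weighting or ranking many tests by a second statistic that is independent of them in the absence of a signal is known in biostatistics \cite{Westfall,Ionita,Bourgon}.
Empirical single-detector ranks are used in searches for binary mergers \cite{Venumadhav}, and our impossibility proofs use the truncated second-moment method \cite{Ingster}.
To our knowledge, the sensitivity limit in the presence of lines, and its attainment without knowledge of the lines, are new.

The paper proceeds as follows.
In Sec.~\ref{sec:model}, the signal correlation is decomposed and the noise models are specified.
In Sec.~\ref{sec:statistic}, the statistic is constructed, and its threshold, sensitivity, and optimality are derived for long observations.
In Sec.~\ref{sec:short}, observations of arbitrary duration are treated.
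Section~\ref{sec:conclusion} collects the results and their limitations.

\section{Signal correlation and instrumental noise} \label{sec:model}

We consider $K \geq 2$ detectors, labeled by $I$ and $J$, and a bank of $M$ boson masses, which we call templates and label by $j$ and $k$.
We write $\Lambda \equiv \ln M$.
The data consist of Fourier-transformed segments with arbitrary durations and gaps.
The frequency bins are grouped into disjoint sub-bands.
Each template uses the bins of one sub-band, and each sub-band holds at least one and at most $m$ templates.
We assume that the signal has a mass in the bank and is confined to its sub-band.
The loss due to a finite bank spacing is discussed in Ref.~\cite{Morisaki}.

\subsection{Auto-correlations and cross-correlations}

Let $\vec{d}$ be the Fourier samples used by a template, whose index we omit when no confusion can arise.
Let $\mathcal{N}$ be the nominal noise covariance, which is diagonal, and let $\epsilon^2\mathcal{H}$ be the signal covariance for the coupling constant $\epsilon$.
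The matrix $\mathcal{H}$ is calculated for several ULBDM models in Ref.~\cite{Morisaki}.
We define
\begin{equation}
x \equiv \mathcal{N}^{-1/2}\vec{d}, \qquad \W \equiv \mathcal{N}^{-1/2}\mathcal{H}\mathcal{N}^{-1/2}.
\end{equation}
We call the noise nominal if it is circular Gaussian with covariance $\mathcal{N}$.
In that case $x$ is circular Gaussian with covariance $1+\epsilon^2\W$.
The coherent SNR is
\begin{equation}
\rho = \frac{x^\dagger \W x - \Tr\,\W}{\|\W\|_\F},
\end{equation}
where $\|\cdot\|_\F$ is the Frobenius norm.
The operator norm is denoted by $\|\cdot\|$.

Let $\W_{IJ}$ be the part of $\W$ that connects detectors $I$ and $J$.
We split the squared SNR into its auto-correlation and cross-correlation parts,
\begin{align}
D &\equiv \tfrac12 \langle\rho\rangle^2 = \tfrac12\epsilon^4\|\W\|_\F^2 = D_\times + \sum_I D_I, \\
D_I &\equiv \tfrac12\epsilon^4\|\W_{II}\|_\F^2, \quad
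D_\times \equiv \tfrac12\epsilon^4\sum_{I\neq J}\|\W_{IJ}\|_\F^2 .
\end{align}
The fractions $\kappa_I \equiv D_I/D$ and $\kappa_\times \equiv D_\times/D$ do not depend on $\epsilon$.
For locally flat two-sided noise spectra $P_I$ and windows close to unity, the calculation in Ref.~\cite{Morisaki} gives
\begin{equation}
\|\W_{IJ}\|_\F^2 \simeq \frac{1}{2P_IP_J}\int dt\,dt'\,\left[R_{IJ}(t,t')\right]^2, \label{eq:integral}
\end{equation}
where $R_{IJ}$ is the signal correlation function for unit coupling and the integrals run over the observed times.
Thus $D_I$ and $D_\times$ do not depend on how the observed times are cut into segments.

We also group the segments into $B$ consecutive time blocks, labeled by $b$ and common to all detectors and templates.
A block has duration $T_B$ and may contain any gaps.
We denote by $x_{Ib}$ the data of detector $I$ in block $b$, and by $\W_b$ and $\W_{IJ,b}$ the restrictions of $\W$ and $\W_{IJ}$ to that block.
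The direct sum of $\W_{II,b}$ over $b$ is denoted by $\bar\W_I$.

We repeatedly use the moments of a Hermitian form of a circular Gaussian vector with covariance $\Sigma$,
\begin{equation}
\langle x^\dagger Q x\rangle = \Tr[Q\Sigma], \quad
\Var[x^\dagger Qx] \leq \|\Sigma\|^2\|Q\|_\F^2 . \label{eq:moments}
\end{equation}
Such a form is a linear combination of independent exponential variables.
Its fourth central moment is therefore at most nine times its squared variance.

\subsection{Noise models} \label{sec:noise}

Noise in different detectors is assumed to be independent.
We need one further condition to bound the false alarm probability, and a separate description of lines to evaluate the sensitivity.

\subsubsection{Block symmetry}

We call the noise of a detector block symmetric if its distribution is unchanged when the data in any one block are multiplied by $-1$.
For the false alarm bound, either of the following conditions suffices:
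\begin{enumerate}
\item[(S1)] The noise over the whole band is block symmetric in all detectors but one.
\item[(S2)] Different sub-bands are independent, and in each of them the noise is block symmetric in all detectors but one. The exceptional detector may differ between sub-bands.
\end{enumerate}
Nothing is assumed about the exceptional detector.

Block symmetry holds if the noise is independent between blocks and has no preferred sign.
Its level may also drift arbitrarily.
Within a block it can be non-Gaussian and non-stationary, and it can contain lines of any strength and shape, including the shape of the signal.
Noise with a finite memory is covered if guard intervals of that length are left between blocks.
Condition (S1) allows broadband transients in every detector.
Condition (S2) also allows lines that stay coherent for the whole observation, as long as two of them in different detectors do not share a sub-band.

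\subsubsection{Line occupancy}

We say that detector $I$ has occupancy $\phi_I$ if, in each sub-band, its noise is drawn from the nominal distribution with probability at least $1-\phi_I$ and from an arbitrary distribution otherwise.
In the latter case we call the sub-band contaminated.
Contamination of several detectors in the same sub-band is allowed.
The sensitivity always refers to a signal in a sub-band whose noise is nominal, while the rest of the band has the stated occupancies.

\section{Robust detection statistic} \label{sec:statistic}

\subsection{Derivation}

For each template, we divide the terms of $x^\dagger\W x$ that lie within a block into normalized auto-powers and cross terms,
\begin{align}
a_I &\equiv \frac{\sum_b x_{Ib}^\dagger\W_{II,b}\,x_{Ib} - \Tr\,\bar\W_I}{\|\bar\W_I\|_\F}, \\
c_{IJ,b} &\equiv 2\,\Re\left[x_{Ib}^\dagger\W_{IJ,b}\,x_{Jb}\right] \quad (I<J).
\end{align}
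Both combine all the segments in a block coherently.
Under $x_{Ib}\to\sigma_{Ib}x_{Ib}$ with $\sigma_{Ib}=\pm1$, the auto-powers are unchanged, while
\begin{equation}
c_{IJ,b}\to\sigma_{Ib}\sigma_{Jb}\,c_{IJ,b}. \label{eq:flip}
\end{equation}
We use this difference to give the two kinds of terms different roles.

The cross terms provide the significance.
Let
\begin{equation}
Y_b(\sigma)\equiv\sum_{I<J}\sigma_{Ib}\sigma_{Jb}\,c_{IJ,b},
\end{equation}
and let $Y_b$ be its value when all signs are positive.
We define $p$ as the fraction of the $2^{KB}$ sign choices for which $\sum_bY_b(\sigma)\geq\sum_bY_b$.
Markov's inequality gives, for every $\theta\geq0$,
\begin{equation}
-\ln p \geq \sum_b\left[\theta Y_b-\ln\big\langle \e^{\theta Y_b(\sigma)}\big\rangle_\sigma\right], \label{eq:chernoff}
\end{equation}
where $\langle\cdot\rangle_\sigma$ is the average over signs.
For $K=2$ this average is $\cosh(\theta Y_b)$.
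All the results below remain true if $p$ is replaced by the bound \eqref{eq:chernoff} optimized over $\theta$, so the signs need not be enumerated.

The auto-powers provide the trials factor.
We assign to template $j$ an integer level in each detector,
\begin{equation}
\ell_{I,j}\equiv\min\left\{\left\lfloor\tfrac12[a_{I,j}]_+^2\right\rfloor,\ \lceil\Lambda\rceil\right\},
\end{equation}
where $[y]_+\equiv\max\{y,0\}$.
Its rank is the number of templates that reach its level in every detector,
\begin{equation}
r_j\equiv\#\left\{k:\ \ell_{I,k}\geq\ell_{I,j}\text{ for all }I\right\}.
\end{equation}
The proposed statistic, which we refer to as the ranked cross-correlation, is
\begin{equation}
\mathcal{S}_j\equiv-\ln\left(Z\,r_j\,p_j\right),\qquad Z\equiv\sum_k\frac{1}{r_k}. \label{eq:statistic}
\end{equation}
If $n$ templates have the same $K$ levels, each has rank at least $n$, so together they contribute at most one to $Z$.
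Hence, for any data,
\begin{equation}
Z\leq\left(\lceil\Lambda\rceil+1\right)^K. \label{eq:Z}
\end{equation}

An ordinary cross-correlation search multiplies $p_j$ by $M$.
In Eq.~\eqref{eq:statistic}, that factor is replaced by $Zr_j$, which is small when few other templates are as loud in all detectors.
A line can give a template a low rank, but it cannot bias the signs of the cross terms.

\subsection{Threshold} \label{sec:threshold}

For a global false alarm probability $\alpha$, we claim a detection at template $j$ if $\mathcal{S}_j\geq\ln(1/\alpha)$.
We now show that, in the absence of a signal and under (S1) or (S2),
\begin{equation}
\Pr\left[\max_j\mathcal{S}_j\geq\ln\frac1\alpha\right]\leq\alpha \label{eq:fap}
\end{equation}
for any $M$ and any amount of data.

Fix a template $j$, and reverse the sign of one block in a block-symmetric detector.
The reversal acts on the whole band under (S1), and on the sub-band of $j$ under (S2).
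It preserves the distribution of the data and the levels of all templates, and it acts on the cross terms of $j$ as in Eq.~\eqref{eq:flip}.
Reversing the exceptional detector has the same effect on these cross terms as reversing all the other detectors.
Therefore, conditioned on all the levels, the distribution of the cross terms of $j$ is invariant under every transformation \eqref{eq:flip}.

Among the $2^{KB}$ transformed copies of any set of cross terms, a fraction at most $u$ has $p_j\leq u$.
It follows that $\Pr[p_j\leq u\,|\,\text{levels}]\leq u$.
Since $r_j$ and $Z$ are functions of the levels,
\begin{equation}
\Pr\left[\max_j\mathcal{S}_j\geq\ln\frac1\alpha\,\Big|\,\text{levels}\right]\leq\sum_j\frac{\alpha}{Zr_j}=\alpha,
\end{equation}
which proves Eq.~\eqref{eq:fap}.

The proof does not require $\mathcal{N}$ or $\mathcal{H}$ to be correct.
The noise spectra may be estimated from the periodograms of the same segments, since these are unaffected by the reversals.
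Gating, clipping, and any other cleaning that commutes with the reversals is allowed as well.

\subsection{Sensitivity} \label{sec:sensitivity}

We study the limit $\Lambda\to\infty$ with $K$ and $\alpha$ fixed and $\ln m=o(\Lambda)$.
We assume that $\kappa_\times$ and every $\kappa_I$ stay above a positive constant $\kappa_0$, and that, uniformly over the bank,
\begin{gather}
\frac{\|\W\|^2}{\|\W\|_\F^2}=o\!\left(\frac1\Lambda\right),\qquad
\max_b\frac{\|\W_b\|_\F^2}{\|\W\|_\F^2}=o\!\left(\frac1\Lambda\right), \label{eq:many}\\
\frac{\sum_b\|\W_b\|_\F^2}{\|\W\|_\F^2}\to1. \label{eq:long}
\end{gather}
These conditions describe a long observation.
In the standard halo model, $R_{IJ}$ decays at least as fast as $|t-t'|^{-3/2}$ beyond $\tauc$ \cite{Morisaki}.
For a fixed duty cycle, the two ratios in Eq.~\eqref{eq:many} are then of order $\tauc/\Ttot$ and $T_B/\Ttot$, and the ratio in Eq.~\eqref{eq:long} is $1-\mathcal{O}(\tauc/T_B)$.
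The conditions thus correspond to
\begin{equation}
\tauc\ll T_B\ll\Ttot/\Lambda,
\end{equation}
with no restriction on the segment lengths.

Define the increasing function
\begin{equation}
G(\epsilon)\equiv D_\times(\epsilon)+\sum_I\min\left\{D_I(\epsilon),\ \ln\frac{1}{\phi_I}\right\},
\end{equation}
and define the coupling $\epsilon_*$ of each template by
\begin{equation}
G(\epsilon_*)=\ln M. \label{eq:law}
\end{equation}
We show that, \emph{for any fixed $g>1$ and any noise with occupancies $\phi_I$, a signal with $\epsilon=g\epsilon_*$ is detected at its own template with probability tending to one.}
Below, a relation that involves random quantities and an $o(\Lambda)$ term is meant to hold with probability tending to one.

Since $\kappa_0D\leq G\leq D$, we have
\begin{equation}
\Lambda\leq D(\epsilon_*)\leq\Lambda/\kappa_0,\qquad D_\times(\epsilon_*)\geq\kappa_0\Lambda. \label{eq:order}
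\end{equation}
At $\epsilon=g\epsilon_*$, Eq.~\eqref{eq:many} therefore implies
\begin{equation}
\lambda\equiv\epsilon^2\|\W\|\to0,\qquad \max_b\epsilon^4\|\W_b\|_\F^2\to0. \label{eq:small}
\end{equation}
By Eq.~\eqref{eq:long}, dropping the terms that connect different blocks changes $D_I$ and $D_\times$ by only $o(\Lambda)$.

\subsubsection{Rank of the signal}

At the template of the signal, Eq.~\eqref{eq:moments} shows that $a_I$ has mean $\epsilon^2\|\bar\W_I\|_\F$ and variance at most $(1+\lambda)^2$.
There are hence non-random positive integers
\begin{equation}
t_I=\min\{D_I,\Lambda\}-o(\Lambda)
\end{equation}
such that $\ell_{I,j}\geq t_I$ for all $I$, with probability tending to one.

Next, consider a template in another sub-band with nominal noise in detector $I$.
Let $\nu_i\geq0$ be the eigenvalues of its matrix $\bar\W_I/\|\bar\W_I\|_\F$, and let $\eta$ be the largest of them.
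For $0\leq s<1/\eta$,
\begin{equation}
\ln\langle\e^{sa_I}\rangle=\sum_i\left[-s\nu_i-\ln(1-s\nu_i)\right]\leq\frac{s^2}{2(1-s\eta)}.
\end{equation}
Markov's inequality with $s=z/(1+\eta z)$ gives
\begin{equation}
\Pr[a_I\geq z]\leq\exp\left[-\frac{z^2}{2(1+\eta z)}\right].
\end{equation}
For $z=\sqrt{2t_I}$, our assumptions imply $\eta z\to0$, because $\|\bar\W_I\|\leq\|\W\|$.
Allowing for contamination, such a template reaches level $t_I$ with probability at most $\phi_I+\e^{-t_I+o(\Lambda)}$.

The detectors are independent, so the expected number of templates that reach all the levels $t_I$ is at most
\begin{equation}
m+M\prod_I\left(\phi_I+\e^{-t_I+o(\Lambda)}\right).
\end{equation}
The actual number exceeds $\Lambda$ times this value with probability at most $1/\Lambda$.
It bounds $r_j$ whenever $\ell_{I,j}\geq t_I$ for all $I$.
We conclude that
\begin{equation}
\ln r_j\leq\left[\Lambda-\sum_I\min\left\{D_I,\ln\frac1{\phi_I}\right\}\right]_++o(\Lambda). \label{eq:rank}
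\end{equation}
Each detector thus divides the trials factor by $\e^{D_I}$, unless its lines are more common than noise fluctuations of that size.

\subsubsection{Significance of the cross terms}

We apply Eq.~\eqref{eq:chernoff} with $\theta=\epsilon^2$.
For each detector pair and block, write $y\equiv\epsilon^2c_{IJ,b}=x^\dagger Qx$, where $Q$ consists of $\epsilon^2\W_{IJ,b}$ and its adjoint, and put $q\equiv\|Q\|_\F^2$.
Sums without an index run over all pairs and blocks.
Then
\begin{equation}
\sum q=2D_\times-o(\Lambda),\qquad\max q\to0.
\end{equation}
Equation~\eqref{eq:moments} and the bound on the fourth moment give
\begin{equation}
\langle y\rangle=q,\quad\langle y^2\rangle\leq q\,[1+o(1)],\quad\langle y^4\rangle=\mathcal{O}(q^2). \label{eq:ymoments}
\end{equation}
Applied to the whole sum, Eq.~\eqref{eq:moments} also gives $\Var[\sum y]\leq(1+\lambda)^2\sum q$.
Hence
\begin{equation}
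\theta\sum_bY_b=\sum y=2D_\times+o(\Lambda). \label{eq:first}
\end{equation}

For the remaining term, let $V_b$ be the sum of $y^2$ over the $n=K(K-1)/2$ pairs in block $b$.
As a function of the signs, $\theta Y_b(\sigma)$ has mean zero, mean square $V_b$, and modulus at most $(nV_b)^{1/2}$.
It follows that
\begin{equation}
\ln\big\langle\e^{\theta Y_b(\sigma)}\big\rangle_\sigma\leq\tfrac12V_b+(nV_b)^{3/2}. \label{eq:cgf}
\end{equation}
For $nV_b\leq1$, this is a consequence of $\e^u\leq1+u+u^2/2+|u|^3$ for $|u|\leq1$.
For $nV_b>1$, the left side is at most $(nV_b)^{1/2}$.
By Eq.~\eqref{eq:ymoments}, the last term of Eq.~\eqref{eq:cgf} summed over $b$ has mean $\mathcal{O}(\sum q^{3/2})=o(\Lambda)$, and $\sum_bV_b$ has mean at most $2D_\times+o(\Lambda)$.

The signal correlates the blocks, so we bound the fluctuation of $\sum_bV_b$ with the Gaussian Poincar\'e inequality \cite{Boucheron}.
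It states that $\Var[f]\leq\|\Sigma\|\langle|\nabla f|^2\rangle$ for a smooth function $f$ of a Gaussian vector with covariance $\Sigma$.
Different $V_b$ depend on different components of $x$, and $|\nabla y^2|=4|y|\,|Qx|$.
Since $\langle|Qx|^4\rangle=\mathcal{O}(q^2)$, the Cauchy--Schwarz inequality gives
\begin{align}
\Var\Big[\sum_bV_b\Big]&=\mathcal{O}\Big(\sum\langle y^2|Qx|^2\rangle\Big)\nonumber\\
&=\mathcal{O}\Big(\sum q^2\Big)=o(\Lambda).
\end{align}
Therefore $\sum_bV_b\leq2D_\times+o(\Lambda)$.
Inserting this and Eqs.~\eqref{eq:first} and \eqref{eq:cgf} into Eq.~\eqref{eq:chernoff}, we find
\begin{equation}
-\ln p_j\geq D_\times-o(\Lambda). \label{eq:p}
\end{equation}

Equations~\eqref{eq:Z}, \eqref{eq:rank}, and \eqref{eq:p} now give
\begin{equation}
\mathcal{S}_j\geq\min\left\{D_\times(\epsilon),\ G(\epsilon)-\Lambda\right\}-o(\Lambda).
\end{equation}
At $\epsilon=g\epsilon_*$, both entries of the minimum are at least $(g^4-1)D_\times(\epsilon_*)\geq(g^4-1)\kappa_0\Lambda$.
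Thus $\mathcal{S}_j$ exceeds the fixed threshold $\ln(1/\alpha)$ with probability tending to one, as claimed.

\subsection{Optimality} \label{sec:optimality}

We next show that Eq.~\eqref{eq:law} cannot be improved.
Choose one template in each of the $M'\geq M/m$ sub-bands.
\emph{For any fixed $g<1$, there is block-symmetric noise with occupancies $\phi_I$ in which every search with false alarm probability at most $\alpha$ detects a signal with $\epsilon=g\epsilon_*$ with probability at most $\alpha+o(1)$, on average over these templates.}
The search may be any function of all the data, and it may know the distribution of the noise.

We start from a general bound.
Suppose that the sub-bands are independent, and that a signal changes the distribution of one of them, chosen uniformly at random.
Let $w_j$ be the ratio of the new density of sub-band $j$ to its noise-only density.
For any $c>0$, the detection probability obeys
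\begin{equation}
p_{\mathrm{det}}\leq\alpha+\sqrt{\frac{c}{M'}}+\frac1{M'}\sum_j\mathrm{Pr}_j\left[w_j>c\right], \label{eq:converse}
\end{equation}
where $\mathrm{Pr}_j$ refers to a signal in sub-band $j$.

To prove it, let $\chi\in[0,1]$ be the probability that the search claims a detection for given data, and let $\langle\cdot\rangle_0$ be the noise-only average.
Then $p_{\mathrm{det}}=\langle\chi\sum_jw_j\rangle_0/M'$.
The terms with $w_j>c$ contribute at most the last term of Eq.~\eqref{eq:converse}.
The other terms contribute $\langle\chi U\rangle_0$, where $U$ is the average over $j$ of $w_j$ with values above $c$ replaced by zero.
Since $\langle w_j\rangle_0=1$ and the sub-bands are independent, $U$ has mean at most one and variance at most $c/M'$.
Thus $\langle\chi U\rangle_0\leq\alpha+\sqrt{c/M'}$, and Eq.~\eqref{eq:converse} follows.

We now construct the noise.
Independently in each sub-band and each detector, add to the nominal noise, with probability $\phi_I$, a Gaussian line with whitened covariance $\epsilon^2\bar\W_I$.
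Here $\epsilon=g\epsilon_*$ and $\bar\W_I$ are those of the chosen template.
This noise is block symmetric in every detector.

For a positive semidefinite matrix $A$, the density of a Gaussian vector with covariance $1+A$, relative to nominal noise, is
\begin{equation}
\LR[A]=\frac{\exp\left[x^\dagger A(1+A)^{-1}x\right]}{\det(1+A)}. \label{eq:LR}
\end{equation}
The density ratio for a signal in an uncontaminated sub-band is then
\begin{equation}
w=\frac{\LR[\epsilon^2\W]}{\prod_I\left(1-\phi_I+\phi_I\LR[\epsilon^2\bar\W_I]\right)}. \label{eq:w}
\end{equation}

In the presence of the signal, $\ln\LR[A]$ has mean $\Tr[A-\ln(1+A)]$ both for $A=\epsilon^2\W$ and for $A=\epsilon^2\bar\W_I$.
In the second case, this holds because $A(1+A)^{-1}$ is block diagonal and the data covariance equals $1+A$ within the blocks of detector $I$.
The variances are at most $(1+\lambda)^2\Tr A^2=\mathcal{O}(\Lambda)$.
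Equation~\eqref{eq:small} also holds for $g<1$, so $\|A\|\to0$ and
\begin{equation}
\begin{aligned}
\ln\LR[\epsilon^2\W]&=D+o(\Lambda),\\
\ln\LR[\epsilon^2\bar\W_I]&=D_I+o(\Lambda).
\end{aligned}
\end{equation}
In particular, $\LR[\epsilon^2\bar\W_I]\geq1$ with probability tending to one.
Each factor in the denominator of Eq.~\eqref{eq:w} is then at least $\max\{1,\phi_I\LR[\epsilon^2\bar\W_I]\}$, and
\begin{align}
\ln w&\leq D-\sum_I\left[D_I-\ln\frac1{\phi_I}\right]_++o(\Lambda)\nonumber\\
&=G(\epsilon)+o(\Lambda),
\end{align}
uniformly over the templates.

By Eq.~\eqref{eq:order}, $G(g\epsilon_*)\leq(1-\delta)\Lambda$ with $\delta=(1-g^4)\kappa_0$.
For $c=M^{1-\delta/2}$, the last two terms of Eq.~\eqref{eq:converse} both tend to zero, which proves the claim.

In summary, $\epsilon_*$ is the limit of every search in the presence of lines.
The ranked cross-correlation reaches it for all occupancies at once, since $\phi_I$ does not enter its definition.

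\subsection{Comparison with other statistics} \label{sec:comparison}

Let $\ecoh$ be defined by $D=\Lambda$, that is, by $\langle\rho\rangle=\sqrt{2\ln M}$.
This is the sensitivity of the coherent SNR in nominal noise once the trials factor is included.
Section~\ref{sec:optimality} with $\phi_I=0$ shows that no statistic improves on it in the present limit.
From Eq.~\eqref{eq:law}, $\epsilon_*=\ecoh$ if and only if
\begin{equation}
\phi_I\leq M^{-\kappa_I}\quad\text{for all }I. \label{eq:critical}
\end{equation}
Below these critical occupancies, the guarantee \eqref{eq:fap} costs nothing at leading order.
Above them, some loss is unavoidable.

At the other extreme, $\phi_I=1$ gives $D_\times=\Lambda$, or $\epsilon_\times=\kappa_\times^{-1/4}\ecoh$.
This is the sensitivity of cross-correlation.
It also limits every search that has the guarantee \eqref{eq:fap} and judges each sub-band by its own data alone, even if the data contain no lines.
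Indeed, the response of such a search to the signal does not depend on the other sub-bands, so the bound for $\phi_I=1$ applies to it.
Bayes factors with fixed line priors and fixed single-detector cuts belong to this class if they are required to satisfy Eq.~\eqref{eq:fap}.
The ranked cross-correlation does better because it learns from the rest of the band how rare the lines are.

For detectors with equal $D_I$ and equal occupancy $\phi$, the solution of Eq.~\eqref{eq:law} is
\begin{equation}
\left(\frac{\epsilon_*}{\ecoh}\right)^4=\max\left\{1,\ \frac{1}{\kappa_\times}\left(1-\frac{K\ln(1/\phi)}{\ln M}\right)\right\}.
\end{equation}
By Eq.~\eqref{eq:integral}, $\epsilon_*$ is independent of the segment lengths and scales as $(\Ttot\tauc)^{-1/4}$.
Under Eq.~\eqref{eq:critical}, the gain over cross-correlation is therefore equivalent to a factor $1/\kappa_\times$ in observation time.
Identical aligned detectors with common gaps have $\kappa_I=1/K^2$ and $\kappa_\times=1-1/K$.
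For $K=2$, the gain is a factor of two and the critical occupancy is $M^{-1/4}$.
The asymptotic gain is larger for poorly aligned detectors.

The $o(\Lambda)$ terms are not negligible for realistic banks, and we add a rough estimate that is not part of the proofs.
Take two identical aligned detectors with $M=10^7$, $\alpha=10^{-2}$, and $\phi=10^{-3}$.
Let $\bar\Phi$ be the upper tail of the normal distribution.
Typical values for a signal are $p\simeq\bar\Phi(\sqrt{D})$ and $r\simeq M[\phi+\bar\Phi(\sqrt{2\ell})]^2$ with $\ell=\lfloor D/4\rfloor$.
With the largest possible normalization, $Z=18^2$, the threshold is reached at $D\simeq23$.
Cross-correlation requires $D\simeq36$, and the coherent SNR requires $D\simeq18$ in line-free noise.
The two robust searches thus lose about $6\%$ and $19\%$ in $\epsilon$, respectively.
This estimate ignores the finite number and length of the blocks and the correlation between neighboring templates.

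\section{Observations of arbitrary duration} \label{sec:short}

At low masses, the observation may be too short to contain many blocks longer than $\tauc$.
The same use of ranks still gives a nearly optimal search, under a different noise condition.
In this section, at most one detector is contaminated in each sub-band, and the others have nominal noise.
The artifact is completely arbitrary, and no blocks are used.
The sensitivity statements also assume that different sub-bands are independent.

For each template, choose a target coupling $\epsilon$.
Let $\LR_j=\LR[\epsilon^2\W]$ and $\LR_{I,j}=\LR[\epsilon^2\W_{II}]$ be the Gaussian likelihood ratios of the network and of detector $I$ \cite{Foster}.
Let $r_{I,j}$ be the number of templates with $\LR_{I,k}\geq\LR_{I,j}$.
Then $\sum_j1/r_{I,j}\leq H\equiv1+\ln M$.
We claim a detection at template $j$ if
\begin{equation}
\frac{\LR_j}{\LR_{I,j}}\geq\frac{KH}{\alpha}\,r_{I,j}\quad\text{for all }I. \label{eq:shorttest}
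\end{equation}

To bound the false alarm probability, let $I$ be the contaminated detector in the sub-band of $j$, or any detector if there is none.
Conditioned on all the data of detector $I$, the rank $r_{I,j}$ is fixed and $\LR_j/\LR_{I,j}$ has mean one.
By Markov's inequality, Eq.~\eqref{eq:shorttest} then holds with conditional probability at most $\alpha/(KHr_{I,j})$.
Averaging, and summing over $j$ and $I$, shows that the global false alarm probability is at most $\alpha$ for any number of artifacts.

Now let a signal with the target coupling be present at $j$.
Let $n_I$ be $m$ plus the number of templates in contaminated sub-bands of detector $I$.
Every template outside these sub-bands and that of the signal has $\langle\LR_{I,k}\rangle=1$.
Given the data in the sub-band of the signal, the expected number of them with $\LR_{I,k}\geq\LR_{I,j}$ is at most $M/\LR_{I,j}$.
For any $\gamma\in(0,1)$, we therefore have $r_{I,j}\leq n_I+KM/(\gamma\LR_{I,j})$ for all $I$ with probability at least $1-\gamma$.
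Substitution into Eq.~\eqref{eq:shorttest} gives
\begin{align}
p_{\mathrm{det}}\geq\mathrm{Pr}_j\bigg[&\LR_j\geq\frac{2K^2HM}{\alpha\gamma},\nonumber\\
&\frac{\LR_j}{\LR_{I,j}}\geq\frac{2KHn_I}{\alpha}\text{ for all }I\bigg]-\gamma. \label{eq:shortlower}
\end{align}

Both conditions are also necessary.
Independently in each sub-band, add a Gaussian line with covariance $\epsilon^2\W_{II}$ to at most one detector, choosing detector $I$ with probability $\phi_I$, where $\sum_I\phi_I\leq1/2$.
The density ratio is now
\begin{equation}
w=\frac{\LR_j}{1-\sum_I\phi_I+\sum_I\phi_I\LR_{I,j}}.
\end{equation}
Equation~\eqref{eq:converse} with $c=\gamma^2M'$ shows that every search obeys
\begin{align}
p_{\mathrm{det}}\leq{}&\alpha+\gamma+\frac1{M'}\sum_j\mathrm{Pr}_j\bigg[\LR_j>\frac{\gamma^2M'}{2},\nonumber\\
&\qquad\frac{\LR_j}{\LR_{I,j}}>\gamma^2\phi_IM'\text{ for all }I\bigg]. \label{eq:shortupper}
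\end{align}
If $\phi_IM'\geq1$, the mean of $n_I$ is at most $2m\phi_IM'$.
The thresholds in Eqs.~\eqref{eq:shortlower} and \eqref{eq:shortupper} then agree up to factors polynomial in $K$, $m$, $\ln M$, $1/\alpha$, and $1/\gamma$.
These bounds hold for any $\Ttot/\tauc$ and any gaps.

Finally, we compare this search with the coherent SNR.
A statistic that maximizes the SNR need not maximize the detection probability, as was recently emphasized for pulsar timing \cite{vanHaasteren}.
Let the nonzero eigenvalues $\mu_1\geq\mu_2\geq\cdots$ of $\W$ be fixed, and let $\Lambda\to\infty$ with $\epsilon^2\propto\Lambda$ and $\ln m=o(\Lambda)$.
With independent unit exponential variables $E_i$, the signal gives
\begin{equation}
\begin{aligned}
\ln\LR_j&=\epsilon^2\sum_i\mu_iE_i+o(\Lambda),\\
x^\dagger\W x&=\epsilon^2\sum_i\mu_i^2E_i+o(\Lambda).
\end{aligned}
\end{equation}
For identical aligned detectors with common gaps, $\ln\LR_{I,j}=K^{-1}\ln\LR_j+o(\Lambda)$.
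If $n_I\leq M^\beta$ with a fixed $\beta<1-1/K$, only the first condition in Eq.~\eqref{eq:shortlower} matters.
The detection probability then reaches one half by $\epsilon^2\simeq\Lambda/\mathrm{med}[\sum_i\mu_iE_i]$, where $\mathrm{med}$ denotes the median.

In nominal noise, $x^\dagger\W x$ exceeds $u$ with probability at least $\e^{-u/\mu_1}$.
For a false alarm probability of $M^{-1+o(1)}$ per template, the threshold on it must be at least $\mu_1\Lambda-o(\Lambda)$.
The coupling needed by the coherent SNR is thus larger by a factor of at least
\begin{equation}
\left(\frac{\mu_1\,\mathrm{med}[\sum_i\mu_iE_i]}{\mathrm{med}[\sum_i\mu_i^2E_i]}\right)^{1/2}. \label{eq:gain}
\end{equation}
This exceeds one unless all the nonzero eigenvalues are equal.

As an example, take a scalar signal in gap-free data with $1\ll\Ttot/\tauc\ll\Lambda$.
The eigenvalues then sample the line shape $S(u)$ \cite{Szego}, and Eq.~\eqref{eq:gain} tends to $(\max S\int S/\int S^2)^{1/2}$.
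In the standard halo model with the solar speed equal to the virial speed, $S(u)=\pi^{-1/2}\e^{-u-1}\sinh(2\sqrt{u})$ for $u\geq0$.
Then $\int S=1$, $\max S\simeq0.277$, and $\int S^2=\mathrm{erf}(\sqrt2)/\sqrt{8\pi}\simeq0.190$, so the limiting factor is about $1.2$.

\section{Conclusion} \label{sec:conclusion}

We have presented the ranked cross-correlation, a ULBDM statistic that combines segments coherently and has a guaranteed global false alarm probability in the presence of lines and transients.
In Sec.~\ref{sec:statistic}, we proved that its sensitivity in a long observation is set by
\begin{equation}
D_\times+\sum_I\min\left\{D_I,\ \ln\frac1{\phi_I}\right\}=\ln M,
\end{equation}
and that no search does better.
This relation connects the coherent SNR at low line occupancy with cross-correlation at full occupancy.
It shows that the sensitivity found in Ref.~\cite{Morisaki} for Gaussian noise can be kept precisely when $\phi_I\leq M^{-\kappa_I}$.
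In Sec.~\ref{sec:short}, we gave a nearly optimal search for observations of any duration, which tolerates one contaminated detector per sub-band and can outperform the coherent SNR.

The false alarm bounds hold for finite data, whereas Eq.~\eqref{eq:law} is a leading-order result, and we have not tested the statistics on simulated or real data.
Both methods need at least two detectors.
Neither protects against noise that is correlated between sites, or against lines in two detectors that stay locked in phase throughout the observation.
The sensitivity has been derived for a signal in an uncontaminated sub-band.
Extending it to a signal that overlaps a line, and optimizing the block length for a given run, are natural next steps.

\end{document}
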